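\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\dom}{\trianglerighteq}

\title{Seat-Based Choice:\\ Which Choice Rules Reduce to One-to-One Matching?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schools often implement their choice rules by giving each seat its own priority ordering and letting applicants compete for the seats one-to-one. We determine which choice rules can be implemented by some arrangement of seats and placeholder applicants, under fixed or variable capacities and on any domain of choice problems. If applicants may be split into equal shares, a single axiom, \textit{concordance}, is necessary and sufficient. Without splitting, an integral version of the axiom is necessary and sufficient. All capacity-filling and substitutable rules are implementable if and only if the capacity is at most two or the number of applicants exceeds it by at most two. When the capacity is about half the number of applicants, the implementable rules are doubly exponential in number but form a vanishing fraction of these rules. We also characterize the deferred acceptance mechanisms that reduce to one-to-one deferred acceptance.

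\medskip
\noindent\textit{JEL} Classification Numbers: C78, D47, D71.
\end{abstract}

\section{Introduction}

A school with more applicants than seats needs a rule for rationing the seats. When the school has objectives that one priority ordering cannot express, the rule is typically assembled seat by seat. In the Boston walk-zone system, each seat had a priority ordering and the seats were filled in a fixed sequence, which gives a \textit{lexicographic choice rule}. In Chile, the sequence in which a student tries the seats depends on her type. Such designs share a feature that goes back to \citet{gs}: the school can be replaced by its seats, so that the many-to-one market becomes a marriage market.

Matching theory, on the other hand, is developed for all choice rules that satisfy a few properties, chiefly \textit{gross substitutes} and \textit{capacity-filling}. How much more general is this theory than the marriage model? \citet{cy} show that these properties allow rules that are not lexicographic, and \citet{ddy} find the further properties that single out lexicographic rules when the capacity varies. But a lexicographic rule uses seats in one particular way. These results leave open what can be done with seats at all, and even whether every capacity-filling and substitutable rule is a marriage market in disguise.

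We answer this question. A \textit{seat system} is an arbitrary one-to-one market inside the school. It may have any number of seats, the applicants may rank the seats differently, and there may be fictitious applicants, called placeholders, who are always present. Each unit of capacity opens one more seat. The school admits the applicants who are matched in a stable matching of this internal market. A choice rule is \textit{seat-based} if it arises in this way. It is \textit{fractionally seat-based} if it arises when each applicant is split into equal shares that compete separately but end up admitted or rejected together.

Our axiom compares two lists of sets of choice problems, which we call events. The first list describes what the school faces: ``$a$ applies'' and ``there are fewer than $j$ seats.'' The second describes what the school does: ``$a$ is rejected'' and ``there are fewer than $j$ vacancies.'' At each problem, equally many events occur in the two lists.

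\medskip
\textit{Concordance:} The events of the second list overlap at least as much as those of the first, in the sense of the supermodular order.
\medskip

Applied to two problems at a time, concordance yields gross substitutes, the law of aggregate demand, and monotonicity in the capacity. Theorem~\ref{main} shows that a choice rule is fractionally seat-based if and only if it satisfies concordance, and seat-based if and only if it satisfies an integral version of concordance. The theorem holds on every domain of problems. It therefore covers fixed capacities, variable capacities, and incomplete data. It also bounds the number of seats that can ever be needed.

The characterization tells us exactly when the general theory goes beyond the marriage model. With $n$ applicants and capacity $q$, all capacity-filling and substitutable rules are seat-based if and only if $q\le 2$ or $n\le q+2$ (Theorem~\ref{threshold}). In every other case, one can change a rule that follows a single priority ordering at just three problems, keep all the standard properties, and obtain a rule that no seat system of any size implements. When $q$ is about $n/2$, there are doubly exponentially many seat-based rules, yet almost no capacity-filling and substitutable rule is seat-based (Theorem~\ref{count}).

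We review earlier work in Section~\ref{lit} and prove the three theorems in Section~\ref{model}. Section~\ref{da} characterizes the deferred acceptance mechanisms that have a one-to-one representation. Section~\ref{apps} shows that several rules used or proposed for school choice are seat-based, while a simple matroid rule is not. Section~\ref{concl} concludes.

\section{Related Literature}\label{lit}

Our starting point is the characterization of lexicographic rules by \citet{ddy}. Reductions of a school to its seats are used by \citet{gs} for a single priority ordering and by \citet{ks} for slot-specific priorities. Applicant-specific orders over seats or reserve categories appear in \citet{kurata}, \citet{correa}, and \citet{psuy}. These papers start from a seat system and study its outcomes, whereas we start from a choice rule and ask whether it has a seat system. \citet{no} use the decomposition of \citet{am} to associate a one-to-one market with any path independent rules, but they modify the definition of stability. Theorem~\ref{threshold} shows that a school-by-school reduction with ordinary stability is impossible in general.

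The corresponding question with transfers is whether the endowed assignment valuations of \citet{hm} exhaust the gross substitutes valuations. \citet{op} show that they do not. Seat systems implement the demands of all endowed assignment valuations (Proposition~\ref{eav}), and they need not be quasi-linear, so that argument does not apply to them. For this larger class we obtain a characterization as well as a separation.

Our method draws on two lines of work in computer science. \citet{sub} and \citet{feder} describe stable matchings as fixed points of networks of two-input gates. \citet{rz} prove by linear programming duality that the amortized complexity of comparator circuits is governed by the submodular measures of \citet{raz}. They also introduce catalytic circuits, which may borrow auxiliary inputs provided that they reproduce them. The duality step in Theorem~\ref{main} is of this kind. What we add is that a matching market can feed the reproduced inputs back into itself, so that nothing has to be borrowed, and that every market gives rise to such a scheme. The formal sums below are the imsets of \citet{studeny}. For the supermodular order and its generation by elementary transformations, see \citet{et} and \citet{ms}.

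\section{Seat-Based Choice}\label{model}

Let $A$ be a set of $n$ applicants. A \textbf{problem} is a pair $(S,q)$ with $S\subseteq A$ and $q\in\{0,\dots,n\}$. A \textbf{domain} $\Omega$ is a nonempty set of problems. The \textbf{full domain} contains all problems, and $\Omega_q$ contains all problems with capacity $q$. A \textbf{choice rule} on $\Omega$ selects at each $(S,q)\in\Omega$ a set $C(S,q)\subseteq S$ with $|C(S,q)|\le q$. We write $R(S,q)=S\setminus C(S,q)$ for the rejected applicants and $v(S,q)=q-|C(S,q)|$ for the number of vacancies. Three properties are standard.

\medskip
\noindent\textbf{Capacity-filling:} $|C(S,q)|=\min\{|S|,q\}$.

\noindent\textbf{Gross substitutes:} $R(S,q)\subseteq R(S',q)$ whenever $S\subseteq S'$.

\noindent\textbf{Monotonicity:} $C(S,q)\subseteq C(S,q+1)$.
\medskip

A \textbf{seat system} has agents, seats, and links, all finite in number. The agents are the applicants and some \textbf{placeholders}. The seats are the \textbf{regular seats} $s_1,\dots,s_n$ and some \textbf{auxiliary seats}. Each \textbf{link} joins an agent and a seat. We allow parallel links, which act as alternative contracts between the same pair. Each agent and each seat strictly ranks its own links.

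At the problem $(S,q)$, the \textbf{present} agents are the members of $S$ and all placeholders. The \textbf{open} seats are $s_1,\dots,s_q$ and all auxiliary seats, and the other seats are closed. A matching is a set of disjoint links between present agents and open seats. It is \textbf{stable} if there is no link between a present agent and an open seat each of which is unmatched or ranks this link above the one it holds. Stable matchings exist, and they all match the same agents \citep{gs,mw70,hm}. The system \textbf{implements} $C$ if the matched applicants are $C(\omega)$ at each $\omega\in\Omega$. A rule is \textbf{seat-based} if some seat system implements it.

In an \textbf{$N$-fold seat system}, each applicant and each regular seat is replaced by $N$ \textbf{shares}. Each share has its own links and ranking, and is present or open when the original is. The system implements $C$ if, at each problem in $\Omega$, all shares of the chosen applicants are matched and no share of a rejected applicant is matched. A rule is \textbf{fractionally seat-based} if it is implemented by an $N$-fold system for some $N\ge1$. This allows an admitted student to count, for instance, one half toward each of two reserves.

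An \textbf{event} is a subset of $\Omega$. For $a\in A$ and $j\in\{1,\dots,n\}$, define
\begin{align*}
X_a&=\{(S,q)\in\Omega: a\in S\}, & Y_j&=\{(S,q)\in\Omega: q<j\},\\
R_a&=\{(S,q)\in\Omega: a\in R(S,q)\}, & V_j&=\{(S,q)\in\Omega: v(S,q)<j\}.
\end{align*}
Each problem $(S,q)$ belongs to exactly $|S|+n-q$ events in each row. A real function $h$ on events is \textbf{submodular} if $h(E)+h(F)\ge h(E\cup F)+h(E\cap F)$ for all $E,F$.

\medskip
\noindent\textbf{Concordance:} For each submodular function $h$ on events,
\[
\sum_{a\in A}h(R_a)+\sum_{j=1}^n h(V_j)\ \le\ \sum_{a\in A}h(X_a)+\sum_{j=1}^n h(Y_j).
\]

One can think of $h(E)$ as the cost of keeping one unit of a resource ready for all contingencies in $E$, under economies of scope. Whatever this cost function is, covering the outcomes of the rule costs no more than covering its inputs. Equivalently, the indicator vector of a random event from the second row dominates that of a random event from the first row in the supermodular order. Concordance is inherited by every subdomain $\Omega'$, because $E\mapsto h(E\cap\Omega')$ is submodular when $h$ is.

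\begin{remark}\label{two}
Take $\omega=(S,q)$ and $\omega'=(S',q')$ in $\Omega$. Let $h(E)=1$ if $\omega\in E$ and $\omega'\notin E$, and $h(E)=0$ otherwise. This function is submodular, and concordance gives
\[
|R(\omega)\setminus R(\omega')|+\big(v(\omega')-v(\omega)\big)^+\le |S\setminus S'|+(q'-q)^+ .
\]
The right side is zero if $S\subseteq S'$ and $q'\le q$. Thus concordance implies gross substitutes, monotonicity, and the law of aggregate demand, which says that $|C(S,q)|$ is nondecreasing in $S$.
\end{remark}

To state the integral version of the axiom, we use formal sums of events. Let $[E]$ be the unit vector of $\mathbb Z^{2^\Omega}$ that corresponds to the event $E$, and let
\[
\Delta(E,F)=[E]+[F]-[E\cup F]-[E\cap F].
\]
Write $x\dom y$ if $x-y$ is a finite, possibly empty, sum of vectors of the form $\Delta(E,F)$. This relation is transitive and is preserved under addition. Put
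\[
\In=\sum_a[X_a]+\sum_j[Y_j],\qquad \Out=\sum_a[R_a]+\sum_j[V_j].
\]

\noindent\textbf{Integral concordance:} $\In\dom\Out$.
\medskip

In words, the concordance inequality must be a sum of submodularity inequalities with whole-number coefficients. We will use the identity
\begin{equation}\label{square}
|E\cup F|^2+|E\cap F|^2-|E|^2-|F|^2=2\,|E\setminus F|\,|F\setminus E|.
\end{equation}

\begin{lemma}\label{sort}
Let $E_1,\dots,E_r$ be events, and let $E^{(k)}$ consist of the problems that belong to at least $k$ of them. Then $\sum_{k=1}^r[E_k]\dom\sum_{k=1}^r[E^{(k)}]$.
\end{lemma}

\begin{proof}
As long as two events in the list are not nested, replace them by their union and their intersection. By \eqref{square}, the sum of the squared sizes increases, so the process ends with a chain. No step changes the number of events containing a given problem. Hence the chain is $E^{(1)},\dots,E^{(r)}$.
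\end{proof}

\begin{theorem}\label{main}
Let $C$ be a choice rule on any domain $\Omega$.
\begin{enumerate}
\item[(i)] $C$ is fractionally seat-based if and only if it satisfies concordance.
\item[(ii)] $C$ is seat-based if and only if it satisfies integral concordance. In that case, it is implemented by a system with no parallel links, at most $n(|\Omega|^2+2)$ seats, and at most that many placeholders.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that, for each $N\ge1$,
\begin{equation}\label{key}
\text{some $N$-fold seat system implements $C$}\iff N\,\In\dom N\,\Out .
\end{equation}

(\textit{Only if part.}) Take such a system, with $d$ placeholders and $t$ auxiliary seats. Fix a stable matching $\mu_\omega$ at each $\omega\in\Omega$. For a link $e$ between agent $i$ and seat $s$, define two events:
\begin{align*}
P_e&:\ \text{$i$ is present and holds no link that she ranks above $e$;}\\
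B_e&:\ \text{$s$ is closed or holds a link that it ranks above $e$.}
\end{align*}
If $e\in\mu_\omega$, then $\omega\in P_e\setminus B_e$. The converse holds by stability. So $P_e\setminus B_e$ is exactly the event that $e$ is in the matching.

It follows that $P_e\cap B_e=P_{e'}$, where $e'$ is the next link in the ranking of $i$. If $e$ is her last link, then $P_e\cap B_e$ is the event $U_i$ that $i$ is present and unmatched. Similarly, $P_e\cup B_e=B_{e''}$, where $e''$ is the next link in the ranking of $s$. If $e$ is its last link, then $P_e\cup B_e$ is the event $T_s$ that $s$ is closed or matched. For the first link of an agent, $P_e$ is the event that she is present. For the first link of a seat, $B_e$ is the event that it is closed. Therefore the following sum telescopes along every ranking:
\[
\sum_e\Delta(P_e,B_e)=\sum_{i}\big([\,i\text{ present}\,]-[U_i]\big)+\sum_{s}\big([\,s\text{ closed}\,]-[T_s]\big).
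\]
Since $U_i=R_a$ for each share $i$ of applicant $a$, we obtain
\begin{equation}\label{tele}
N\,\In+d[\Omega]+t[\emptyset]\ \dom\ N\sum_a[R_a]+\sum_{i\text{ placeholder}}[U_i]+\sum_s[T_s].
\end{equation}

The last two sums list $d+Nn+t$ events. At $\omega=(S,q)$, the number of matched seats is $N|C(\omega)|$ plus the number of matched placeholders, and the number of closed seats is $N(n-q)$. So $\omega$ belongs to exactly $d+N(n-v(\omega))$ of these events. By Lemma~\ref{sort},
\[
\sum_{i\text{ placeholder}}[U_i]+\sum_s[T_s]\ \dom\ d[\Omega]+N\sum_j[V_j]+t[\emptyset].
\]
Together with \eqref{tele}, this gives $N\,\In\dom N\,\Out$.

(\textit{If part.}) Suppose that $N(\In-\Out)=\sum_{k=1}^m\Delta(E_k,F_k)$. Nested pairs contribute zero, so assume that no pair $E_k,F_k$ is nested. If $X_a=R_a$, then $a$ is never chosen. We give her shares no links and cancel her terms. Summing over the remaining applicants,
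\begin{multline*}
N\sum_a[X_a]+N\sum_j[Y_j]+\sum_k\big([E_k\cup F_k]+[E_k\cap F_k]\big)\\
=N\sum_a[R_a]+N\sum_j[V_j]+\sum_k\big([E_k]+[F_k]\big).
\end{multline*}
Call the terms on the left \textit{sources} and the terms on the right \textit{targets}, counting multiplicities. Index the $N$ sources $X_a$ and the $N$ targets $R_a$ by the shares of $a$, and the $N$ sources $Y_j$ by the shares of $s_j$. The identity provides a bijection that pairs each source with a target that is the same event.

Give each source one seat and one placeholder. The seat of a source $Y_j$ is the corresponding share of $s_j$, and all other seats are auxiliary. The first choice of each placeholder is the seat of her source, her \textit{home}, where she has the lowest priority. Her remaining links depend on the target paired with her source.
\begin{itemize}
\item Target $V_j$: she has no other link.
\item Target $R_a$: her second choice is the seat of the source $X_a$ with the same index, where she has top priority.
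\item Target $E_k$: her second choice is the seat of the source $E_k\cup F_k$, where she has top priority.
\item Target $F_k$: her second choice is the seat of the source $E_k\cup F_k$, where she has second priority. Her third choice is the seat of the source $E_k\cap F_k$, where she has top priority.
\end{itemize}
Finally, each share of $a$ is linked only to the seat of its source $X_a$, where it has second priority. We have $R_a\ne X_a$, and both $E_k$ and $F_k$ differ from their union and their intersection. So no placeholder lists her home twice, and there are no parallel links.

Fix $\omega\in\Omega$, and call a source \textit{active} if its event contains $\omega$. Assign the agents as follows. A placeholder with an inactive source stays at home. A placeholder with an active source takes her second choice, if she has one, except that the placeholder with target $F_k$ takes her third choice when $\omega\in E_k$. A share of $a$ takes its seat if and only if $a\in C(\omega)$.

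Call an agent a \textit{visitor} at a seat if she is assigned to it and it is not her home. The visitors are as follows.
\begin{itemize}
\item The seat of $Y_j$ has no visitor. It is closed exactly when its source is active.
\item The seat of $X_a$ is visited by a placeholder when $\omega\in R_a$, and by a share of $a$ when $\omega\in X_a\setminus R_a$.
\item The seat of $E_k\cup F_k$ is visited by the placeholder with target $E_k$ when $\omega\in E_k$, and by the one with target $F_k$ when $\omega\in F_k\setminus E_k$.
\item The seat of $E_k\cap F_k$ is visited by the placeholder with target $F_k$ when $\omega\in E_k\cap F_k$.
\end{itemize}
Thus a seat with an inactive source is open and holds only its own placeholder. A seat with an active source is closed or holds exactly one visitor. So the assignment is a matching.

A present agent prefers another link to her assignment in only three cases. A placeholder with an active source prefers her home, which is closed or holds an agent of higher priority. The placeholder with target $F_k$ prefers the seat of $E_k\cup F_k$ when $\omega\in E_k\cap F_k$, and then that seat holds its top priority agent. A share of a rejected applicant prefers its seat, which again holds its top priority agent. So the matching is stable. All stable matchings match the same agents, and hence the system implements $C$. This proves \eqref{key}.

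\medskip
For (i), concordance says that each vector $h$ having a nonnegative inner product with every $\Delta(E,F)$ has a nonnegative inner product with $\In-\Out$. By Farkas' lemma, this holds if and only if $\In-\Out$ is a nonnegative combination of the vectors $\Delta(E,F)$. These vectors are integral, so the coefficients can be taken rational. Clearing denominators shows that concordance is equivalent to $N\,\In\dom N\,\Out$ for some $N\geq 1$. Now apply \eqref{key}.

The equivalence in (ii) is \eqref{key} with $N=1$. The system constructed above then has at most $2n+2m$ seats and equally many placeholders. Apply the linear map $[E]\mapsto-|E|^2$ to $\In-\Out=\sum_k\Delta(E_k,F_k)$. By \eqref{square}, the right side becomes at least $2m$. Since $R_a\subseteq X_a$, the left side becomes at most $\sum_j|V_j|^2\le n|\Omega|^2$. Hence $2m\le n|\Omega|^2$.
\end{proof}

For a given rule, concordance is therefore a linear programming condition and integral concordance is an integer programming condition. A solution yields a seat system, and a violated concordance inequality rules out all seat systems at once. Appendix~\ref{gap} shows that the two conditions can differ.

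\subsection{Seat-Based Choice Under a Fixed Capacity}

We now fix $q\in\{1,\dots,n\}$, identify $\Omega_q$ with $2^A$, and drop $q$ from $C(S,q)$ and $R(S,q)$. Let $Q_k$ be the event that at least $k$ applicants are chosen. For $j>q$ we have $Y_j=V_j=\Omega$, and for $j\le q$ we have $Y_j=\emptyset$ and $V_j=Q_{q-j+1}$. Thus
\begin{equation}\label{fixed}
\In-\Out=\sum_{a\in A}\big([X_a]-[R_a]\big)-\sum_{k=1}^q\big([Q_k]-[\emptyset]\big).
\end{equation}
The next lemma gives a consequence of concordance that does not follow from the standard properties.

\begin{lemma}\label{path}
Let $C$ satisfy capacity-filling and concordance on $\Omega_q$. Let $B,W\subseteq A$ with $|B|=q-1$. Form the graph on $A\setminus B$ in which $x$ and $y$ are adjacent if the applicant rejected from $B\cup\{x,y\}$ belongs to $W$. This graph has no induced path on four vertices.
\end{lemma}

\begin{proof}
Suppose that four vertices induce a path. Restrict $C$ to the six problems $B\cup\{x,y\}$ with $x,y$ among these vertices, and identify the problems with the edges of the complete graph $K_4$. Call the set of three edges at a vertex a star. Let $h(E)=2$ if $E$ is a star, and $h(E)=\min\{|E|,3\}$ otherwise. This is the rank function of the cographic matroid of $K_4$, so it is submodular and subadditive.

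The event $X_a$ consists of all six problems for $a\in B$, is a star for each of the four vertices, and is empty otherwise. Each $Q_k$ consists of all six problems. By concordance and \eqref{fixed},
\[
\sum_a h(R_a)\le 3(q-1)+8-3q=5 .
\]
The union of the $R_a$ with $a\in W$ is the path. The union of the others is the complement of the path in $K_4$, which is again a path with three edges. By subadditivity, $\sum_a h(R_a)\ge3+3$, a contradiction.
\end{proof}

A rule is \textbf{responsive} to a priority ordering if it always admits the highest ranked applicants up to the capacity.

\begin{example}\label{tiebreak}
Take a priority ordering whose lowest ranked applicant is $b$ and whose second lowest is $a$. Let $\Gamma$ be any family of $(q-1)$-element subsets of $A\setminus\{a,b\}$. On the full domain, let $C_\Gamma$ be the responsive rule, except that
\[
C_\Gamma(T\cup\{a,b\},q)=T\cup\{b\}\quad\text{for each }T\in\Gamma .
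\]
This rule is capacity-filling. It satisfies gross substitutes because, at capacity $q$, proper subsets of $T\cup\{a,b\}$ reject nobody and proper supersets reject $a$. It is monotonic because it chooses $T$ from $T\cup\{a,b\}$ at capacity $q-1$, and everyone at capacity $q+1$.
\end{example}

\begin{theorem}\label{threshold}
If $q\le2$ or $n\le q+2$, then every rule on $\Omega_q$ that satisfies capacity-filling and gross substitutes is seat-based. If $q\ge3$ and $n\ge q+3$, then there is a rule on the full domain that satisfies capacity-filling, gross substitutes, and monotonicity, differs from a responsive rule at only three problems, and is not fractionally seat-based even on $\Omega_q$.
\end{theorem}

\begin{proof}
Suppose that $q\ge3$ and $n\ge q+3$. In Example~\ref{tiebreak}, choose a set $B_0$ of $q-3$ applicants and four further applicants $w,x,y,z$, all outside $\{a,b\}$. Let $\Gamma$ consist of $B_0\cup\{w,x\}$, $B_0\cup\{x,y\}$, and $B_0\cup\{y,z\}$. Lemma~\ref{path}, with $B=B_0\cup\{a,b\}$ and $W=\{a\}$, shows that $C_\Gamma$ violates concordance on $\Omega_q$. The second statement follows from Theorem~\ref{main}.

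For the first statement, let $C$ satisfy capacity-filling and gross substitutes on $\Omega_q$.

\medskip
\noindent\textit{Case 1: $q=1$ or $n\le q+1$.} If $q=1$, rank $C(A)$ first, the choice from the remaining applicants second, and so on. By gross substitutes, $C$ is responsive to this ordering. If $n\le q+1$, only the set $A$ can have a rejected applicant, so $C$ is again responsive. A responsive rule is implemented by $q$ seats that all use its ordering.

\medskip
\noindent\textit{Case 2: $n=q+2$.} Let $R(A)=\{a,b\}$. By gross substitutes, each set $A\setminus\{x\}$ rejects $a$ or $b$. Put $x$ in the group $A_a$ if it rejects $b$, and in the group $A_b$ if it rejects $a$. Then $a\in A_a$ and $b\in A_b$. Give each group one seat fewer than it has members, for a total of $q$ seats. Link every applicant to every seat, and let applicants and seats rank their own group first. Within their groups, $a$ and $b$ have the lowest priority.

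Since all pairs are linked, $\min\{|S|,q\}$ applicants are matched. If $S=A$, then $a$ and $b$ are unmatched. If $S=A\setminus\{x\}$, then each group fills its own seats, and the unmatched applicant is the last member of the group that does not contain $x$. This agrees with $C$.

\medskip
\noindent\textit{Case 3: $q=2$.} Let $G_a=\{S: a\in R(S\cup\{a\})\}$ and $H_a=G_a\cup X_a$. Since $G_a\cap X_a=R_a$, we have $[X_a]-[R_a]\dom[H_a]-[G_a]$. By \eqref{fixed} and Theorem~\ref{main}, it suffices to prove
\begin{equation}\label{claim}
\sum_{a\in A}\big([H_a]-[G_a]\big)\ \dom\ [Q_1]+[Q_2]-2[\emptyset],
\end{equation}
where $Q_k=\{S:|S|\ge k\}$. We prove this by induction on $n\ge0$, for every rule with $|C(S)|=\min\{|S|,2\}$ that satisfies gross substitutes. Both sides vanish when $n=0$.

Let $z\in C(A)$. Then $z$ is chosen whenever she applies, so $G_z=\emptyset$ and $H_z=X_z$. The map $T\mapsto C(T\cup\{z\})\setminus\{z\}$ on nonempty subsets of $A'=A\setminus\{z\}$ is single-valued and satisfies gross substitutes. As in Case~1, it maximizes an ordering. List $A'$ as $a_1,\dots,a_{n-1}$ from worst to best in this ordering, and let $K_j=\{a_1,\dots,a_j\}$. For a set $S$ containing $z$, let $\ell(S)$ be the largest $j$ with $a_j\in S$, or $0$ if there is none. Define
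\[
Z_j=\{S: z\in S,\ \ell(S)\ge j\},
\qquad
\pi(S)=\begin{cases}S&\text{if }z\notin S,\\ K_{\ell(S)}&\text{if }z\in S.\end{cases}
\]
Thus $Z_0=X_z$, and $Z_j=\emptyset$ for $j\ge n$.

Apply the induction hypothesis to the restriction of $C$ to subsets of $A'$, and take the preimage of every event under $\pi$. Preimages preserve unions and intersections. Marking them with a tilde, we get
\begin{equation}\label{ih}
\sum_{i=1}^{n-1}\big([\tilde H_{a_i}]-[\tilde G_{a_i}]\big)\ \dom\ [\tilde Q_1]+[\tilde Q_2]-2[\emptyset].
\end{equation}
On sets not containing $z$, each event with a tilde agrees with the corresponding event for $C$. We now compare them on $Z_0$.

If $j\le i$, then $a_i$ is chosen from $K_j\cup\{a_i,z\}$, and hence from $K_j\cup\{a_i\}$. Let $r(i)\ge i$ be the largest $j\le n-1$ with $a_i\in C(K_j)$. By gross substitutes, $a_i\in C(K_j)$ if and only if $i\le j\le r(i)$. The intersections of the events with $Z_0$ are therefore as follows.
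\[
\begin{array}{c|cccccc}
E & H_{a_i} & \tilde H_{a_i} & G_{a_i} & \tilde G_{a_i} & Q_k & \tilde Q_k\\ \hline
E\cap Z_0 & Z_i & Z_i & Z_{i+1} & Z_{r(i)+1} & Z_{k-1} & Z_k
\end{array}
\]
In particular $\tilde H_{a_i}=H_{a_i}$. Taking unions and intersections gives
\begin{align}
[\tilde G_{a_i}]+[Z_{i+1}]&\ \dom\ [G_{a_i}]+[Z_{r(i)+1}],\label{u1}\\
[\tilde Q_k]+[Z_{k-1}]&\ \dom\ [Q_k]+[Z_k]\qquad(k=1,2).\label{u2}
\end{align}

For $2\le j\le n-1$, the set $C(K_j)$ consists of $a_j$ and exactly one other applicant. So exactly one $i$ satisfies $i<j\le r(i)$, and
\[
\sum_{i=1}^{n-1}\big([Z_{i+1}]-[Z_{r(i)+1}]\big)=\sum_{j=2}^{n-1}\big([Z_j]-[Z_{j+1}]\big)=[Z_2]-[\emptyset].
\]
Summing \eqref{u1} now yields $\sum_i([\tilde G_{a_i}]-[G_{a_i}])\dom[\emptyset]-[Z_2]$. Add this to \eqref{ih} and to the identity $[H_z]-[G_z]=[Z_0]-[\emptyset]$. The result is
\[
\sum_{a\in A}\big([H_a]-[G_a]\big)\ \dom\ [Z_0]-[Z_2]+[\tilde Q_1]+[\tilde Q_2]-2[\emptyset].
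\]
Applying \eqref{u2} for $k=1$ and $k=2$ gives \eqref{claim}.
\end{proof}

We next compare the sizes of the classes when about half of the applicants can be admitted. There are at most $(n!)^q$ lexicographic rules, whereas the number of substitutable rules is doubly exponential in $n$ \citep{ech,fz}. The seat-based rules are far from both ends.

\begin{theorem}\label{count}
Let $n=4m+3$ and $q=2m+2$ with $m\ge1$. Let $L$ be the number of rules on $\Omega_q$ that satisfy capacity-filling and gross substitutes. Among them, let $L_s$ be the number that are seat-based and $L_f$ the number that are fractionally seat-based. Then
\[
2^{2^m}\le L_s\le L_f\le L^{\,O((\log n)^2/n)} .
\]
In particular, $L_f/L\to0$ as $m\to\infty$.
\end{theorem}

\begin{proof}
(\textit{Upper bound.}) Logarithms are in base two. Example~\ref{tiebreak} gives $\log L\ge\binom{n-2}{q-1}$.

A rule that satisfies capacity-filling and gross substitutes is determined by its rejections from sets of size $q+1$. Indeed, if $a\in R(S)$, then gross substitutes implies that $a$ is the applicant rejected from $C(S)\cup\{a\}$. Conversely, an applicant rejected from a subset of $S$ is rejected from $S$.

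Fix a set $B$ of size $q-1$. We bound the number of ways in which a fractionally seat-based rule can reject from the sets $B\cup\{x,y\}$. Label the applicants by strings of $\lceil\log n\rceil$ bits. For each position, apply Lemma~\ref{path} to the set $W$ of applicants whose label has a one in that position. The resulting graphs have no induced path on four vertices, and together they determine the rejections. Every such graph with at least two vertices has two vertices with the same neighbors among the other vertices \citep{cls}. Removing one of the two and repeating shows that there are at most $(2n^2)^n$ such graphs on $A\setminus B$. So the logarithm of the number of patterns at $B$ is at most $\lceil\log n\rceil\,n\log(2n^2)$.

Shearer's inequality \citep{cgfs} states that if each coordinate of a random vector belongs to at least $t$ of some blocks of coordinates, then the entropy of the vector is at most $1/t$ times the sum of the entropies of the blocks. Draw one of the $L_f$ rules uniformly. Take its rejections from the sets of size $q+1$ as the coordinates, with one block for each $B$. Each coordinate belongs to $\binom{q+1}2$ blocks, so
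\[
\log L_f\le\binom n{q-1}\frac{\lceil\log n\rceil\,n\log(2n^2)}{\binom{q+1}{2}} .
\]
Since $\binom n{q-1}\le4\binom{n-2}{q-1}\le4\log L$ and $\binom{q+1}2\ge n^2/8$, the upper bound follows.

(\textit{Lower bound.}) Name the applicants $z$, $a^0$, $a^1$, and $x^c_{j,\beta}$ for $c,\beta\in\{0,1\}$ and $j\in\{1,\dots,m\}$. Name the $q$ open regular seats $s^c_j$ for $c\in\{0,1\}$ and $j\in\{0,\dots,m\}$. For $\theta\in\Theta=\{0,1\}^m$, let $S_\theta$ consist of $z$, $a^0$, $a^1$, and the applicants $x^c_{j,\theta_j}$. Given any $g:\Theta\to\{0,1\}$, we construct a system that rejects exactly $a^{g(\theta)}$ from each $S_\theta$.\footnote{Encoding an arbitrary Boolean function with few inputs is in the spirit of the amortized constructions of \citet{raz} and \citet{pot}. Here only one copy of the function is produced.}

We first give each seat $s^c_j$ an ordering $>^c_j$ of $\Theta$. Let $>^c_m$ be any ordering that puts the vectors with $g(\theta)=c$ above the others. For $j=m,\dots,1$, let $>^c_{j-1}$ put the vectors with $\theta_j=1$ above those with $\theta_j=0$, and let it agree with $>^c_j$ within each of these two classes. This is a radix sort, so $>^0_0$ and $>^1_0$ are both the lexicographic ordering of $\Theta$.

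For each $\theta$, with $c=g(\theta)$ and $c'=1-c$, create $q$ new links labeled $\theta$:
\[
z\text{ to }s^c_0,\qquad x^c_{j,\theta_j}\text{ to }s^c_j,\qquad x^{c'}_{j,\theta_j}\text{ to }s^{c'}_{j-1},\qquad a^{c'}\text{ to }s^{c'}_m,
\]
where $j$ ranges over $1,\dots,m$. These links form a matching $\mu_\theta$ that fills all seats and leaves out $a^c$. Each seat has one link per label and ranks its links by its ordering. Each applicant $i$ is linked to at most two seats, and their orderings agree on $\{\theta:i\in S_\theta\}$. She ranks her links in the reverse of this common ordering.

The matching $\mu_\theta$ is stable at $S_\theta$. If a matched applicant prefers her link labeled $\theta'$ to her link labeled $\theta$, then the seat of the former ranks $\theta$ above $\theta'$. Every link of the unmatched applicant $a^c$ goes to $s^c_m$ and has a label $\theta'$ with $g(\theta')\ne c$, so that $\theta>^c_m\theta'$.

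Finally, add a link between every applicant and each of the $q$ seats, ranked by both below all earlier links. Each $\mu_\theta$ remains stable, because it fills every seat with an earlier link. The resulting rule is capacity-filling, and it satisfies gross substitutes by Theorem~\ref{main} and Remark~\ref{two}. Different functions $g$ give different rules, so $L_s\ge2^{2^m}$.
\end{proof}

\section{One-to-One Representations of Deferred Acceptance}\label{da}

Now let there be a finite set $O$ of schools. Each school $x$ has a choice rule $C_x$ on the full domain that satisfies capacity-filling, gross substitutes, and monotonicity. A market specifies a capacity $q_x$ for each school, and strict preferences for each student over the schools and the outside option. In the \textbf{deferred acceptance mechanism} $DA^{\mathcal C}$ based on $\mathcal C=(C_x)_{x\in O}$, students apply to their acceptable schools in order of preference. At each step, each school keeps its choice from the students it holds and its new applicants. By Theorem~3 of \citet{ek}, these are exactly the mechanisms that satisfy unavailable-type-invariance, weak non-wastefulness, resource-monotonicity, truncation-invariance, and strategy-proofness.

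Consider a single system of agents, seats, and links for the whole district. Each school $x$ has $n$ regular seats, the first $q_x$ of which are open. Placeholders and auxiliary seats may be shared among schools. Each link of a student carries the name of a school, and the student has a fixed ranking of her links with any given name. In a market, she discards the links of unacceptable schools and ranks the others first by school and then by her fixed ranking. The one-to-one algorithm of \citet{gs} is run with the agents proposing, and each matched student is assigned to the school named on her link. A mechanism has a \textbf{one-to-one representation} if some such system reproduces its outcome in every market.

\begin{proposition}\label{mech}
$DA^{\mathcal C}$ has a one-to-one representation if and only if each $C_x$ satisfies integral concordance.
\end{proposition}

\begin{proof}
(\textit{Only if part.}) Fix $x$. Consider the markets in which all other schools have capacity zero, the students in some set $S$ find only $x$ acceptable, and the other students find no school acceptable. There, $DA^{\mathcal C}$ assigns exactly $C_x(S,q_x)$ to $x$. Delete from the representation the regular seats of the other schools and the student links not named $x$. What remains is a seat system that implements $C_x$, and Theorem~\ref{main} applies.

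(\textit{If part.}) By Theorem~\ref{main}, each $C_x$ has a seat system. Take their union, with the students as the only common agents, and name each student link after its school. The outcome of the one-to-one algorithm does not depend on the order of the proposals \citep{mw71}, so we may run it in rounds. At the start of a round, each student who is not held turns to her next acceptable school. Proposals then continue inside each school's system until every agent who has entered it is held or has exhausted her links there.

Let $S_x$ be the set of students who have turned to $x$ so far. At the end of a round, the proposals made in the system of $x$ form a complete run of the algorithm for the problem $(S_x,q_x)$. So the students held there are $C_x(S_x,q_x)$. This set is contained in the set of students who were held after the previous round or arrived in this one. By gross substitutes and capacity-filling, it is also the choice from that smaller set. Hence the rounds are the steps of $DA^{\mathcal C}$.
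\end{proof}

Combining this proposition with Theorem~\ref{threshold} for $q=3$ gives the following.

\begin{corollary}
With six or more students, there is a mechanism that satisfies all five properties of \citet{ek} and has no one-to-one representation.
\end{corollary}

\section{Implications for School Choice}\label{apps}

A lexicographic rule is seat-based: give $s_k$ the $k$th priority ordering and let every applicant rank the seats as $s_1,s_2,\dots$. Other precedence orders are covered as well. \citet{ddy} examine four rules motivated by the analysis of Boston in \citet{dkps}, and find that only one of them is lexicographic when the capacity varies. They also observe that, in all four, the list of orderings for capacity $k$ is obtained by inserting one ordering into the list for capacity $k-1$. Give the inserted ordering to $s_k$, and let all applicants rank the seats as they appear in the list for capacity $n$. This system implements the rule, so all four rules satisfy integral concordance on the full domain. Routing students through reserves in type-specific orders, as in \citet{kurata} and \citet{correa}, is a seat system by construction.

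Other rules solve an optimization problem. Fix a set of positions, a set $D$ of placeholders, and a weight $w(i,s)$ for each $i\in A\cup D$ and each position $s$. Call a rule $C$ on $\Omega_q$ an \textbf{endowed assignment rule} if, for some such data and each $S$, every maximum-weight matching of agents in $S\cup D$ to positions matches exactly the applicants in $C(S)$. The demand of an endowed assignment valuation at fixed nonnegative wages is of this form whenever it is single-valued. The rules for overlapping reserves of \citet{diy}, which extend the rule of \citet{sy}, are shown there to be such demands. The next proof uses the discrete salaries of \citet{ck}.

\begin{proposition}\label{eav}
Every endowed assignment rule is seat-based, and hence satisfies integral concordance.
\end{proposition}

\begin{proof}
Make each position an auxiliary seat, and fix $\varepsilon>0$. For each pair $(i,s)$ and each $p\in\{0,\varepsilon,2\varepsilon,\dots\}$ with $p\le w(i,s)$, create a link that pays $p$ to $s$ and $w(i,s)-p$ to $i$. Links are ranked by payoff, with ties broken arbitrarily.

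In a stable matching, let $u_i$ and $p_s$ be the payoffs, taken to be zero for the unmatched. Then $u_i+p_s\ge w(i,s)-\varepsilon$ for every present agent $i$ and position $s$. Otherwise, the link between them with $p=p_s+\varepsilon$ would block. So the weight of the stable matching falls short of the maximum by at most $\varepsilon$ times the number of positions. There are finitely many sets $S$ and finitely many matchings of agents to positions. For small enough $\varepsilon$, the weight is therefore maximal at every $S$.
\end{proof}

General matroid constraints are different. The following rule maximizes an additive weight over the independent sets of a matroid, so it is the demand of a gross substitutes valuation at fixed wages.

\begin{example}
There are eight applicants, identified with the edges of a multigraph on the vertices $1,2,3,4$. Their priority ordering is
\[
12\succ13\succ23\succ14\succ24\succ34\succ13'\succ23',
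\]
where a prime marks a parallel edge. The capacity is three. The school goes down the ordering and admits each applicant who does not close a cycle. Consider four problems, each of which includes $34$, $13'$, and $23'$.
\[
\begin{array}{c|l|l}
\text{problem}&\text{other applicants}&\text{rejected}\\ \hline
\alpha&12,\ 13,\ 23&23,\ 13',\ 23'\\
\beta&12,\ 14,\ 24&24,\ 13',\ 23'\\
\gamma&13,\ 14&34,\ 13'\\
\delta&23,\ 24&34,\ 23'
\end{array}
\]
By \eqref{fixed}, concordance on these four problems requires
\[
h(\alpha)+h(\beta)+h(\gamma\delta)+h(\alpha\beta\gamma)+h(\alpha\beta\delta)\le h(\alpha\beta)+h(\alpha\gamma)+h(\alpha\delta)+h(\beta\gamma)+h(\beta\delta).
\]
This is the inequality of \citet{ing}. It fails for the V\'amos polymatroid, the submodular function that equals $0$ on the empty set, $2$ on singletons, $3$ on all pairs other than $\gamma\delta$, and $4$ on all other sets. The left side is then $16$ and the right side is $15$. So this rule is not fractionally seat-based, and neither is any rule that agrees with it at these four problems.
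\end{example}

\section{Conclusion}\label{concl}

Gross substitutes and the law of aggregate demand compare two choice problems at a time. Concordance extends these comparisons to any number of problems, and it is exactly what is needed for a choice rule to be built from seats, with its integral version applying when applicants cannot be split. A designer can use Theorem~\ref{main} either to construct a seat system for a given policy or to prove that none exists. Theorems~\ref{threshold} and~\ref{count} show that the second possibility arises as soon as there are three seats and six applicants, and that it is the typical case in large problems where about half of the applicants are admitted.

We have not settled whether splitting applicants ever helps for a rule defined on the full domain or on all of $\Omega_q$. The example in Appendix~\ref{gap} uses a smaller domain.

\appendix
\section*{Appendix}

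\section{Concordance Does Not Imply Integral Concordance}\label{gap}

Let $G_1,\dots,G_{12}$ and $H_1,\dots,H_{12}$ be the following subsets of $\{1,\dots,5\}$:
\begin{align*}
G&:\ 24,\ 25,\ 25,\ 34,\ 34,\ 35,\ 123,\ 123,\ 124,\ 135,\ 145,\ 145;\\
H&:\ 2,\ 3,\ 4,\ 5,\ 23,\ 45,\ 125,\ 134,\ 1234,\ 1235,\ 1245,\ 1345.
\end{align*}
\citet[Theorem~4.1]{hmssw} prove that the vector $b=\sum_k[G_k]-\sum_k[H_k]$ satisfies $2b\dom0$ but not $b\dom0$.\footnote{They use only the vectors $\Delta(E,F)$ with $|E\setminus F|=|F\setminus E|=1$. Every $\Delta(E,F)$ is a sum of these.}

Take applicants $x_1,\dots,x_{12},y_1,\dots,y_{12}$ and a domain of five problems, each with capacity $12$. In problem $t$, every $y_k$ applies, and $x_k$ applies if $t\in G_k$. The rule rejects exactly the applicants $y_k$ with $t\in H_k$. Each $t$ belongs to equally many sets in the two lists, so the rule always chooses $12$ applicants. By \eqref{fixed}, $\In-\Out=b$. By \eqref{key}, the rule is implemented by a $2$-fold seat system but is not seat-based.

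\end{document}
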